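\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defx}{Definition}[section]

\newcommand{\w}{\omega}
\newcommand{\oo}{\mathcal{O}}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}

\title[A Short Proof of the Formula for the Super Mumford Form]{A Short Proof of the Formula for the Super Mumford Form with Ramond and Neveu-Schwarz Punctures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Diroff expressed the super Mumford form of a family of super Riemann surfaces with Ramond punctures through the Berezinians of three matrices. We give a short proof of his formula under the same hypotheses. The sections of the powers of the Berezinian bundle form one flag with five graded pieces, and opposite pieces are each other's annihilators for a residue pairing. The formula follows by multiplying the pieces in opposite pairs. The same argument gives the Neveu-Schwarz formula.
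\end{abstract}

\maketitle

\section*{Introduction}

The integrands of perturbative string theory come from isomorphisms between determinant lines on moduli spaces. For the bosonic string the relevant isomorphism is Mumford's. Belavin and Knizhnik \cite{BK} identified the Polyakov measure with the squared modulus of its trivializing section, and Beilinson and Manin \cite{BM} computed that section from bases of holomorphic differentials.

For the superstring, let $\w$ be the relative Berezinian of a family of super Riemann surfaces, and let $\lambda_{j/2}$ be the Berezinian of the cohomology of $\w^j$. Voronov \cite{Vor} constructed a canonical trivialization $\mu$ of $\lambda_{3/2}\lambda_{1/2}^{-5}$, the super Mumford form, and computed it for odd spin structures; see also \cite{RSV}. This form also enters the construction of measures on punctured supermoduli spaces \cite{Wit,DO}. For genus $g\geq 2$ and more than $6g-6$ Ramond punctures, under a local freeness hypothesis, Diroff \cite[Theorem 2.1]{Dir} proved that
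$$
\mu=d_{-1}\,d_{1/2}^{-5}\,\frac{(\Ber M_0)^2}{\Ber M_{-1}\,\Ber M_{-1/2}} .
$$
Here Serre duality identifies $\lambda_{3/2}$ with $\lambda_{-1}$, and $d_{-1}$, $d_{1/2}$ are generators built from bases of sections. The matrices record Taylor coefficients and residues at the zeros of an auxiliary section $t$.

The form $\mu$ is defined by three exact sequences given by multiplication by $t$. The derivation in \cite{Dir} tabulates the ranks of the cohomology sheaves and then works through the sequences in turn, finding the connecting maps from a resolution by smooth superfunctions. A second three-step computation, following \cite{Vor,RSV}, handles Neveu-Schwarz punctures. The genus zero computation in \cite{CGV} is organized in the same way. Recent accounts of the isomorphism itself are in \cite{FKP2,MV}.

In this paper we replace the six computations of \cite{Dir} by one lemma. Multiplication by $t$ arranges the sheaves of sections in a flag with graded pieces $G_{-2},\dots,G_2$. In the Ramond case $\lambda_{-1}$ is the product of the Berezinians of all five pieces, and $\lambda_{1/2}$ is the Berezinian of the middle one. The pieces $G_j$ and $G_{-j}$ are each other's annihilators for a residue pairing, so the product of their Berezinians does not depend on $j$. If $\gamma_j$ generates $\Ber G_j$, the formula is the identity
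$$
\frac{\gamma_{-2}\,\gamma_{-1}\,\gamma_0\,\gamma_1\,\gamma_2}{\gamma_0^5}
=\frac{(\gamma_2\gamma_{-2})\,(\gamma_1\gamma_{-1})}{(\gamma_0\gamma_0)^2},
$$
in which each bracket contributes one matrix. The exponent $5$ is the number of pieces. The lemma also shows that the required bases and left inverses exist, and it determines half of the ranks. It uses neither smooth superfunctions nor the superconformal structure.

The construction of $\mu$, including the observation \eqref{unit} below, is Voronov's, and the formulas are those of \cite{Dir,Vor,RSV}. The lemma is a graded form of the classical residue criterion for the Mittag-Leffler problem. Its middle case is analogous to Mumford's use of isotropic subspaces for theta characteristics \cite{Mum}. Our contribution is the deduction of the formulas from the symmetry of the flag. From the literature we use Serre duality with base change and the classical Riemann-Roch theorem.

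Section \ref{prelim} fixes notation and recalls the definition of $\mu$. Section \ref{flag} contains the argument. Sections \ref{ramond} and \ref{ns} specialize it to the two kinds of puncture, and the main result is Theorem \ref{main}. The appendix compares our matrices with the arrays printed in \cite{Dir}.

\section{Preliminaries on Supercurves}\label{prelim}

\subsection{Basic Notions}\label{basic}

Let $\pi:X\to S$ be a proper family of super Riemann surfaces of genus $g\geq2$ with $n_R\geq 0$ Ramond punctures. Everything is local on $S$, which we shrink when needed. Put $\w=\Ber\Omega^1_{X/S}$ and $K=\Pi\w$, so that $K$ has rank $1|0$. Coordinates $z|\theta$ give a frame $e=\Pi[dz\,|\,d\theta]$ of $K$. We identify a section of $\w^m$ with the section of $K^m$ that has the same coefficient in these frames. This reverses parity when $m$ is odd.

A fiber of $\pi$ is a curve $C$ with structure sheaf $\oo_C\oplus\Pi J$, where $J^2$ is $\Omega_C$ twisted by the Ramond points, and $K|_C=\Omega_C\otimes J^{-1}$ \cite[\S2.2]{FKP2}. We need this only to count ranks.

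Bases of locally free $\oo_S$-modules are homogeneous and ordered within each parity. A basis $x$ of $P$ gives a generator $[x]$ of $\Ber P$. Coefficients are written on the left, so if $x'_i=\sum_a M_{ia}x_a$ then $[x']=\Ber M\cdot[x]$. We treat Berezinians as even lines and write their tensor products as products. Dualizing and reversing parity each invert the Berezinian. Hence the \emph{odd dual} $P^\vee=\Pi P^*$ satisfies
\begin{equation}\label{odddual}
\Ber P^\vee=\Ber P,\qquad [x^\vee]=[x],
\end{equation}
where $x^\vee$ is the dual basis.

An exact sequence $0\to P'\to P\to V\to Q'\to Q\to0$ of locally free modules gives an isomorphism
\begin{equation}\label{five}
\frac{\Ber P/\Ber Q}{\Ber P'/\Ber Q'}\xrightarrow{\ \sim\ }\Ber V,
\qquad
\frac{[p',x]/[q]}{[p']/[\tilde q,y]}\longmapsto[x,\tilde y].
\end{equation}
Here $(p',x)$ is a basis of $P$ extending a basis $p'$ of $P'$, and $\tilde q$ lifts a basis $q$ of $Q$. The list $y$ is a basis of $\ker(Q'\to Q)$, and $\tilde y$ lifts it to $V$. Other ordering and sign conventions would change $\mu$ by a sign depending only on the ranks.

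\subsection{Residues and Serre Duality}\label{serre}

Call a relative divisor $T\subset X$ \emph{simple} if it is a disjoint union of components $\{z_k=0\}$, $1\leq k\leq r$, in coordinates $z_k|\theta_k$. Let $e_k$ be the corresponding frames of $K$. For a section $a=(a_0(z_k)+a_1(z_k)\theta_k)\,e_k$ of $K(T)$, let $\res_k a$ be the coefficient of $z_k^{-1}$ in $a_1$. This residue is odd, left $\oo_S$-linear and independent of the coordinates.

For an invertible sheaf $E$, a principal part $a\in\pi_*(E(T)|_T)$ has a class $\cl(a)\in R^1\pi_*E$. It is the image of $a$ under the connecting map of $0\to E\to E(T)\to E(T)|_T\to0$. The trace on $R^1\pi_*K$ has its usual normalization \cite[Appendix A]{BR}, \cite[\S2.8]{FKP1}:
\begin{equation}\label{trace}
\tr\cl(a)=\sum_k\res_k a .
\end{equation}
This agrees with the trace by Berezin integration used in \cite{Dir}. Indeed, for a cutoff function $\rho(z_k,\bar z_k)$, the Dolbeault representative of $\cl(a)$ is $\bar\theta_k\,(\partial\rho/\partial\bar z_k)\,a$. Integrating out the odd variables leaves $(\partial\rho/\partial\bar z_k)\,a_1$, and Cauchy's formula gives the residue.

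We use duality and base change in the following form \cite[\S2]{VMP}, \cite[\S2.8 and \S3.1]{FKP1}.

\begin{prop}[Serre duality]\label{duality}
Let $E,E'$ be invertible sheaves of rank $1|0$ with $E\otimes E'=K$. If $\pi_*E$ and $R^1\pi_*E$ are locally free, then so are $\pi_*E'$ and $R^1\pi_*E'$. All four commute with base change, and $(x,h)\mapsto\tr(xh)$ identifies $R^1\pi_*E$ with $(\pi_*E')^\vee$.
\end{prop}

\subsection{The Super Mumford Form}\label{form}

We treat two cases together:
$$
\begin{array}{lll}
\text{Ramond:} & F_j=K^{-j}, & t\text{ an even section of }K^{-1};\\[2pt]
\text{Neveu-Schwarz:} & F_j=K^{j+1}, & t\text{ an even section of }K.
\end{array}
$$
In both cases multiplication by $t$ maps $F_{j-1}$ to $F_j$, and
$$
F_j\otimes F_{-1-j}=K .
$$
We assume that the zero divisor $T$ of $t$ is simple, and that $\pi_*F_j$ and $R^1\pi_*F_j$ are locally free for $-1\leq j\leq2$. Put
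$$
H_j=\pi_*F_j,\qquad V_j=\pi_*(F_j|_T),\qquad B(F_j)=\Ber H_j/\Ber R^1\pi_*F_j .
$$
By Proposition \ref{duality} and \eqref{odddual}, the sheaves $H_{-3},\dots,H_2$ are locally free, and for $-1\leq j\leq 2$
\begin{equation}\label{B}
R^1\pi_*F_j=H_{-1-j}^\vee,\qquad B(F_j)=\Ber H_j/\Ber H_{-1-j}.
\end{equation}
In particular $B(F_{-1})=B(F_0)^{-1}$.

If $F_j=K^m$, then $V_j$ has the basis
$$
v=(e_1^m,\dots,e_r^m\mid\theta_1e_1^m,\dots,\theta_re_r^m).
$$
Multiplying one of the frames by an even unit $u_0+u_1\theta_k$ multiplies $[v]$ by
\begin{equation}\label{unit}
\Ber\begin{pmatrix}u_0&u_1\\0&u_0\end{pmatrix}=1 .
\end{equation}
So every $\Ber V_j$ is canonically the line $\Delta=\Ber\pi_*\oo_T$, and $[v]$ is the same generator $\delta\in\Delta$ for all $j$.

For $j=0,1,2$, the sequence $0\to F_{j-1}\xrightarrow{t}F_j\to F_j|_T\to0$ gives
\begin{equation}\label{les}
0\to H_{j-1}\xrightarrow{t}H_j\to V_j\xrightarrow{\partial}R^1\pi_*F_{j-1}\xrightarrow{t}R^1\pi_*F_j\to0 ,
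\end{equation}
which ends in zero because $T$ is finite over $S$. By \eqref{five} it gives an isomorphism $\kappa_j:B(F_j)/B(F_{j-1})\to\Delta$. Together these give
$$
\Phi=\kappa_2\,\kappa_1\,\kappa_0^{-2}:\ B(F_2)\,B(F_0)^{-5}\xrightarrow{\ \sim\ }\oo_S .
$$
The source of $\Phi$ is $\lambda_{-1}\lambda_{1/2}^{-5}$ in the Ramond case. In the Neveu-Schwarz case it is the inverse of $\lambda_{3/2}\lambda_{1/2}^{-5}$.

\begin{defx}
The super Mumford form $\mu$ is $\Phi^{-1}(1)$ in the Ramond case, and the inverse of $\Phi^{-1}(1)$ in the Neveu-Schwarz case.
\end{defx}

This is the section computed in \cite[\S2.2 and \S3]{Dir}. Voronov showed that it does not depend on $t$ \cite{Vor}; see also \cite[\S9]{FKP2}. Our proof does not use that fact.

\section{The Flag of Sections}\label{flag}

\subsection{Opposite Pieces}

Multiplication by $t$ gives a flag, whose graded pieces we denote by $G_j$:
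$$
H_{-3}\subset H_{-2}\subset H_{-1}\subset H_0\subset H_1\subset H_2,\qquad G_j=H_j/H_{j-1}.
$$
Restriction to $T$ embeds $G_j$ in $V_j$. Define a pairing of $V_j$ with $V_{-j}$ by
$$
\langle s,h\rangle=\sum_k\res_k\,(sh/t).
$$

\begin{lem}\label{key}
The sheaves $G_{-2},\dots,G_2$ are locally free. For $j=0,1,2$, the map $s\mapsto\langle s,\cdot\rangle$ gives an exact sequence
\begin{equation}\label{ses}
0\longrightarrow G_j\longrightarrow V_j\longrightarrow G_{-j}^\vee\longrightarrow0 ,
\end{equation}
and this is the middle part of \eqref{les}.
\end{lem}

\begin{proof}
Under \eqref{B}, the last map of \eqref{les} is the transpose $H_{-j}^\vee\to H_{-j-1}^\vee$ of the inclusion $H_{-j-1}\subset H_{-j}$. It is onto, so it splits, and hence so does the inclusion. Thus $G_{-j}$ is locally free and the image of $\partial$ is $G_{-j}^\vee$. The kernel $G_j$ of $\partial$ is then locally free as well. Finally $\partial s=\cl(s/t)$ by the definition of $\cl$. So \eqref{trace} gives $\tr(\partial s\cdot h)=\langle s,h\rangle$ for $h\in H_{-j}$.
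\end{proof}

\subsection{Bases and Matrices}\label{bases}

For $-2\leq j\leq 2$ choose a list $x_j$ of sections of $H_j$ whose classes form a basis of $G_j$, and put $\gamma_j=[x_j]$. The sheaf $H_{-3}$ will be zero in both cases. Starting from a basis $\mathcal B_{-3}$ of it, define bases $\mathcal B_j=(t\mathcal B_{j-1},x_j)$ of $H_j$. By \eqref{B}, the element $b_j=[\mathcal B_j]/[\mathcal B_{-1-j}]$ generates $B(F_j)$, and
\begin{equation}\label{b}
b_{-1}=\gamma_0^{-1},\qquad b_0=\gamma_0,\qquad b_1=\gamma_{-1}\gamma_0\gamma_1,\qquad b_2=\gamma_{-2}\gamma_{-1}\gamma_0\gamma_1\gamma_2 .
\end{equation}

Fix $j\in\{0,1,2\}$ and write $x_{-j}=(h_i)$. Let $R_j$ be the matrix of residues $\langle v_a,h_i\rangle$, with rows indexed by $a$. For any matrix $A$, the elements $s_i=\sum_aA_{ia}v_a$ satisfy $\langle s_i,h_l\rangle=(AR_j)_{il}$. So homogeneous lifts of $x_{-j}^\vee$ to $V_j$ are the same thing as the rows of a homogeneous left inverse of $R_j$. They exist by Lemma \ref{key}.

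Choose any such left inverse. Let $P_j$ be the matrix whose rows are the coordinates of $x_j|_T$ in the basis $v$, followed by the rows of the left inverse, with the even rows then moved to the top. By \eqref{ses}, these rows form a basis of $V_j$.

\subsection{An Expression for $\Phi$}

The bases $\mathcal B_j=(t\mathcal B_{j-1},x_j)$ and $\mathcal B_{-j}^\vee=((t\mathcal B_{-j-1})^\vee,x_{-j}^\vee)$ have the shape required in \eqref{five}. Therefore
$$
\kappa_j(\gamma_j\gamma_{-j})=\kappa_j(b_j/b_{j-1})=[x_j|_T,\,(s_i)]=\Ber P_j\cdot\delta .
$$
By \eqref{b} we have $b_2b_0^{-5}=(\gamma_2\gamma_{-2})(\gamma_1\gamma_{-1})(\gamma_0\gamma_0)^{-2}$. Applying $\Phi=\kappa_2\kappa_1\kappa_0^{-2}$, the powers of $\delta$ cancel, and we have proved the following.

\begin{prop}\label{general}
For all choices of bases and left inverses as above,
$$
\Phi(b_2\,b_0^{-5})=\frac{\Ber P_2\,\Ber P_1}{(\Ber P_0)^2}.
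$$
\end{prop}

\section{The Case of Ramond Punctures}\label{ramond}

It remains to name the bases. Let $F_j=K^{-j}$ and suppose that $n_R>6g-6$.

\subsection{Ranks}

On a fiber, the line bundle $\Lambda=F_1|_C=J\otimes\Omega_C^{-1}$ has degree $r=n_R/2-g+1>2g-2$. As $\oo_C$-modules,
$$
F_j=\Lambda^j\oplus\Pi(\Lambda^{j+1}\otimes\Omega_C).
$$
By Riemann-Roch and base change, $H_{-3}=H_{-2}=0$, while $H_{-1}$ has rank $0|g$ and $H_0$ has rank $1|g+r-1$. Since $V_j$ has rank $r|r$, the sequence \eqref{ses} gives the ranks of $G_1$ and $G_2$. We name the bases as in \cite[\S2.3]{Dir}:
$$
\begin{array}{c|c|c}
j&\text{rank of }G_j&x_j\\ \hline
-2&0|0&\text{empty}\\
-1&0|g&(\ \mid\varphi_1,\dots,\varphi_g)\\
0&1|r-1&(1\mid\xi_1,\dots,\xi_{r-1})\\
1&r-g|r&(\tau_1,\dots,\tau_{r-g}\mid\sigma_1,\dots,\sigma_r)\\
2&r|r&(\eta_1,\dots,\eta_r\mid\psi_1,\dots,\psi_r)
\end{array}
$$

A section $t$ with simple divisor exists locally on $S$. Indeed, since $r\geq2g-1$, the system $|\Lambda|$ has at most one base point, and that point is simple. So a general section of $\Lambda$ has distinct zeros, and it extends to the family because $R^1\pi_*F_1=H_{-2}^\vee=0$.

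\subsection{An Expression for $\mu$}

The bases of Section \ref{bases} are now
$$
\mathcal B_{-1}=(\ \mid\varphi),\qquad
\mathcal B_0=(1\mid t\varphi,\xi),\qquad
\mathcal B_2=(t^2,t\tau,\eta\mid t^3\varphi,t^2\xi,t\sigma,\psi).
$$
They are the bases of $\Pi\pi_*\w$, $\pi_*\oo_X$ and $\pi_*\w^{-2}$ used in \cite{Dir}, and the generators defined there are
\begin{equation}\label{gens}
d_{1/2}=[\mathcal B_0]/[\mathcal B_{-1}]=b_0,\qquad d_{-1}=[\mathcal B_2]=b_2 .
\end{equation}

The matrix $R_0$ has size $2r\times r$ and entries $\langle v_a,1\rangle$, $\langle v_a,\xi_i\rangle$. The matrix $R_1$ has size $2r\times g$ and entries $\langle v_a,\varphi_i\rangle$. Let $\mathbf a_1,\dots,\mathbf a_r$ and $\mathbf b_1,\dots,\mathbf b_g$ be the rows of homogeneous left inverses of $R_0$ and $R_1$. For a section $s$ that expands as $(s^k+\hat s^k\theta_k+O(z_k))\,e_k^m$, write $\underline s=(s^1,\dots,s^r\mid\hat s^1,\dots,\hat s^r)$. Listed by rows, $P_0$, $P_1$ and $P_2$ are
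\begin{equation}\label{matrices}
\begin{aligned}
M_0&=(\underline1,\ \mathbf a_2,\dots,\mathbf a_r\mid\underline\xi_1,\dots,\underline\xi_{r-1},\ \mathbf a_1),\\
M_{-1/2}&=(\underline\tau_1,\dots,\underline\tau_{r-g},\ \mathbf b_1,\dots,\mathbf b_g\mid\underline\sigma_1,\dots,\underline\sigma_r),\\
M_{-1}&=(\underline\eta_1,\dots,\underline\eta_r\mid\underline\psi_1,\dots,\underline\psi_r).
\end{aligned}
\end{equation}
Since $\mu=\Phi^{-1}(1)$, Proposition \ref{general} is now the main theorem.

\begin{thm}[{\cite[Theorem 2.1]{Dir}}]\label{main}
Let $\pi:X\to S$ be a family of super Riemann surfaces of genus $g\geq2$ with $n_R>6g-6$ Ramond punctures. Assume that $\pi_*\w^j$ and $R^1\pi_*\w^j$ are locally free for $-2\leq j\leq1$. Then, with the generators \eqref{gens} and the matrices \eqref{matrices},
$$
\mu=d_{-1}\,d_{1/2}^{-5}\,\frac{(\Ber M_0)^2}{\Ber M_{-1}\,\Ber M_{-1/2}}\ \in\ \lambda_{-1}\lambda_{1/2}^{-5}.
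$$
\end{thm}

In \cite{Dir} the coordinates $z_k|\theta_k$ are superconformal and $T$ avoids the Ramond divisor. The proof above needs neither condition.

\section{The Case of Neveu-Schwarz Punctures}\label{ns}

Now let $n_R=0$ and $F_j=K^{j+1}$, and suppose that $\pi_*\w$ has rank $g|1$. As in \cite{Dir}, let $t=\nu$ be an even section of $K$ with $r=g-1$ distinct zeros on each fiber.

\subsection{Ranks and Bases}

On a fiber, $F_j=J^{j+1}\oplus\Pi J^{j+2}$, where $J^2=\Omega_C$ and $h^0(J)=1$. So $H_{-3}$, $H_{-2}$, $H_{-1}$, $H_0$ have ranks $0|0$, $0|1$, $1|1$, $1|g$, and \eqref{ses} completes the table:
$$
\begin{array}{c|c|c}
j&\text{rank of }G_j&x_j\\ \hline
-2&0|1&(\ \mid\xi/\nu)\\
-1&1|0&(1\mid\ )\\
0&0|g-1&(\ \mid\varphi_1,\dots,\varphi_{g-1})\\
1&g-1|g-2&(\chi_1,\dots,\chi_{g-1}\mid\psi_1,\dots,\psi_{g-2})\\
2&g-2|g-1&(\rho_1,\dots,\rho_{g-2}\mid\sigma_1,\dots,\sigma_{g-1})
\end{array}
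$$
Put $d_{1/2}=b_0^{-1}\in\lambda_{1/2}$ and $d_{3/2}=b_2^{-1}\in\lambda_{3/2}$, and write $M_1,M_2,M_3$ for $P_0,P_1,P_2$. Inverting the identity of Proposition \ref{general} gives the second formula.

\begin{thm}[{\cite{Vor,RSV}, \cite[Theorem 3.1]{Dir}}]\label{nsthm}
Let $\pi:X\to S$ be a family of super Riemann surfaces of genus $g\geq2$. Assume that $\pi_*\w^j$ and $R^1\pi_*\w^j$ are locally free for $0\leq j\leq3$, and that $\pi_*\w$ has rank $g|1$. Then
$$
\mu=d_{3/2}\,d_{1/2}^{-5}\,\frac{\Ber M_3\,\Ber M_2}{(\Ber M_1)^2}.
$$
\end{thm}

\subsection{Adding the Punctures}

Let $N$ be the divisor of the Neveu-Schwarz punctures. Since $H_{-3}=0$, we have $R^1\pi_*\w^3=0$. Hence $\pi_*(\w^3(N))$ is an extension of $\pi_*(\w^3(N)|_N)$ by $\pi_*\w^3$. Complete our basis of $\pi_*\w^3$ to a basis of $\pi_*(\w^3(N))$, with Berezinian $d^N_{3/2}$. Let $M'$ express the added sections, restricted to $N$, in a coordinate basis with Berezinian $\delta^N_{3/2}$. Then $d^N_{3/2}=\Ber M'\cdot d_{3/2}\,\delta^N_{3/2}$, and we substitute this in Theorem \ref{nsthm}.

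\begin{cor}[{\cite[Corollary 3.1]{Dir}}]
Under the hypotheses of Theorem \ref{nsthm}, the form $\mu$ corresponds to the trivializing section
$$
\mu^N=d^N_{3/2}\,(\delta^N_{3/2})^{-1}\,d_{1/2}^{-5}\,\frac{\Ber M_3\,\Ber M_2}{(\Ber M_1)^2\,\Ber M'}
$$
of $\Ber\pi_*(\w^3(N))\otimes\Ber\pi_*(\w^3(N)|_N)^{-1}\otimes\lambda_{1/2}^{-5}$.
\end{cor}

We have kept the local freeness hypotheses of \cite{Dir} throughout. They are a real restriction on the family. For example, they fail for the universal family over the odd spin component \cite[Theorem 3.3]{FKP1}.

\appendix

\section{Comparison with the Printed Matrices}

In \cite{Dir} each matrix is introduced as the transition matrix between two bases of $V_j$, and these are our $P_j$. The arrays displayed there should be read as follows.

\subsection*{The Ramond case}
The array for $M_{-1}$ is ours. The array for $M_0$ has the basis vectors as columns instead of rows. The array for $M_{-1/2}$ lists the odd columns first and has $\tau_r$ in place of $\tau_{r-g}$.

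The residue matrices in \cite{Dir} are written with $hs/t$ in place of $sh/t$, and the residue is the coefficient to the right of $\theta$. The two pairings differ by $(-1)^{(|s|+1)(|h|+1)}$, which is $-1$ only when $s$ and $h$ are both even. A lift of a dual basis vector pairs to zero with every $h_i$ of its own parity, so both conventions give the same lifts. Our convention makes the pairing left linear in $s$, so that the lifts are the rows of a left inverse with no further signs. The only entries affected are the odd entries $\res_k(1/t)$ of $R_0$.

\subsection*{The Neveu-Schwarz case}
The bases in \cite{Dir} place the multiple of $\xi$ after the multiples of the $\varphi_i$. This changes both $d_{1/2}$ and $d_{3/2}$ by $(-1)^{g-1}$ and leaves $d_{3/2}d_{1/2}^{-5}$ unchanged. In $M_1$ the rows $\underline\varphi_i$ are odd, and the remaining rows come from a left inverse of the residue matrix $R_0$.

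The special rows printed in $M_2$ and $M_3$ are particular left inverses. Write $\nu=z_kf_ke_k$. Then $f_{g-1}(0|0)\,\theta_{g-1}e_{g-1}^2$ lifts $1^\vee$, and it is the printed row $(0,\dots,0,1)$ once the coordinates are scaled so that $f_{g-1}(0|0)=1$. On each fiber $\xi/\nu$ is a nonzero constant section of the odd part $\oo_C$ of $F_{-2}$, so $\xi_1=\langle e_1^3,\xi/\nu\rangle$ is a unit. Thus $\xi_1^{-1}e_1^3$ lifts $(\xi/\nu)^\vee$, and it is the printed row $(\xi_1^{-1},0,\dots,0)$.

\end{document}
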